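\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{3\times3}}
\newcommand{\SL}{{\rm SL}(3)}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Diss}{{\rm Diss}}
\newcommand{\id}{{\rm id}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title[Energetic solutions in nonassociative finite plasticity]{Energetic solutions in nonassociative finite plasticity: existence and nonexistence}
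\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 49S05, 74C15}
\keywords{Finite-strain plasticity, nonassociative flow rule, energetic solutions, nonexistence}

\begin{document}

\begin{abstract}
We study the quasistatic model of nonassociative finite-strain plasticity for which Stefanelli and Vikelis introduced measure-valued solutions. Its dissipation depends on a space-time mollification of the deformation gradient. We prove that energetic solutions in the usual, function-valued sense exist after an arbitrarily small change of the body force, and for every load if the time kernel vanishes near zero. For arbitrary loads and kernels, we obtain mixtures of stable deformations, with no concentrations. No upper growth bound on the energy is needed, so that orientation can be preserved. For strictly polyconvex energies, the mollification in space can be dropped. Two counterexamples show that function-valued solutions need not exist for every load, and that the mollification in time cannot be dropped.
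\end{abstract}

\maketitle

\section{Introduction}

At finite strains, an elastoplastic body with reference configuration $\Omega\subset\R^3$ carries two fields, the {\it deformation} $y:\Omega\to\R^3$ and the {\it plastic strain} $P:\Omega\to\SL$. In gradient plasticity, they store the energy
\begin{equation}\label{eq:W}
\cW(y,P)=\int_\Omega W_e(\nabla yP^{-1})\dd x+\int_\Omega W_p(P)\dd x+\frac{\mu}{q_r}\int_\Omega|\nabla P|^{q_r}\dd x .
\end{equation}
A {\it yield function} decides when the material flows, and a {\it plastic potential} decides in which direction. The model is {\it nonassociative} if the two differ. After a reformulation due to Laborde \cite{Laborde}, the quasistatic evolution under a load $l$ is governed by
\begin{equation}\label{eq:system}
\partial_y\cW(y,P)=l,\qquad \partial_{\dot P}R(\nabla y,P,\dot P)+\partial_P\cW(y,P)\ni0,
\end{equation}
where $R$ is convex and positively $1$-homogeneous in $\dot P$. Nonassociativity appears as the dependence of $R$ on $\nabla y$. We refer to \cite[Sections 3--4]{SV} for the derivation.

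In the {\it associative} case, Mainik and Mielke \cite{MM} proved the existence of {\it energetic solutions}. These are trajectories which are globally stable and satisfy the energy balance at all times \cite{MR}. Nonassociative small-strain models were solved in \cite{BFM}, with a mollification in space and in a rescaled time, and in \cite{FM}, with a causal mollification in space and time. For abstract systems with convex energy and state- or history-dependent dissipation, see \cite{MielkeRossi,Betz}.

The finite-strain nonassociative problem was first treated by Stefanelli and Vikelis \cite{SV}, and we know of no later existence result for it. They replace $\nabla y$ in $R$ by a space-time convolution $K\nabla y=\kappa*(\phi\star\nabla y)$. They also require $W_e$ to have polynomial growth, which rules out the constraint $\det\nabla y>0$. Their main result \cite[Theorem 5.1]{SV} asserts the existence of solutions in the form of generalized Young measures, with possible oscillations and concentrations. In terms of functions, \cite[Proposition 5.1]{SV} gives only an energy inequality involving two possibly different deformations.

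Here we address the question of whether this model has energetic solutions in the usual sense. Our answer is as follows.
\begin{itemize}
\item Energetic solutions exist for a dense set of loads. They exist for all loads if $\kappa$ vanishes near $0$. For all loads and kernels there is a {\it mixed} solution, in which $y(t)$ is replaced by a probability measure on stable deformations (Theorem \ref{thm:main}).
\item These results need no upper bound on $W_e$ and hold for all $q_r>1$. If $W_e$ is strictly polyconvex, they need no mollification in space.
\item For every kernel $\kappa\in W^{1,1}(0,T)$ with $\kappa(0)>0$, energetic solutions can fail to exist under the assumptions of \cite{SV} (Theorem \ref{thm:chatter}).
\item Without mollification, they can fail to exist for an open set of loads (Theorem \ref{thm:nomoll}).
\end{itemize}
The definition of the total dissipation in \cite{SV} has to be slightly amended for any existence result to hold, see Section \ref{sec:diss}.

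The existence proof uses incremental minimization, along the lines of \cite{DFT,FrM,MM}, and Young measures on a function space, as in \cite{MRS}. The new ingredient is the feedback force $\eps\int_0^ty(s)\dd s$. In its presence, the upper and lower energy estimates differ by $\eps$ times the variance of the Young measure, with a sign that forces the variance to vanish. This is akin to the way in which Bressan, Cellina, and Colombo \cite{BCC} obtain strong convergence for cyclically monotone differential inclusions. The first counterexample embeds in the model the classical unsolvable relay problem $\gamma\dot\gamma\le0$, $\dot\gamma\neq0$, $\gamma(0)=0$, see \cite{Filippov}. The two positions of the relay are two homotopy classes of deformations, as in F.~John's twisted annulus, see \cite{PS}.

Section \ref{sec:not} collects notation and Section \ref{sec:form} contains the assumptions and the statements. The three theorems are proved in Sections \ref{sec:proof}, \ref{sec:chatter}, and \ref{sec:nomoll}. The Appendix recalls three tools from measure theory.

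\section{Notation}\label{sec:not}

The Frobenius norm of a tensor is $|\cdot|$ and the full contraction of two tensors of the same order is $A:B$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $I$ for the identity matrix, and $\id$ for the identity map. The minors of $F\in\Rn$ are collected in $\mathbb M(F)=(F,\cof F,\det F)\in\R^{19}$. For $P\in\SL$ one has
\begin{equation}\label{eq:minors}
\mathbb M(FP^{-1})=\big(FP^{-1},(\cof F)P^\top,\det F\big).
\end{equation}
Measurability in time is meant in the sense of Lebesgue. The letter $c$ stands for positive constants, whose value may vary. In Section \ref{sec:proof} they depend on the data only.

\section{Variational formulation and main results}\label{sec:form}

\subsection{Assumptions}\label{sec:ass}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\Gamma_D\subset\partial\Omega$ be relatively open and nonempty. Fix $\mu>0$ and exponents in $(1,\infty)$ with
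\[
q_r>1,\qquad \frac1{q_e}+\frac1{q_p}\le\frac1q<\frac13 .
\]
Set $X=W^{1,q}(\Omega;\R^3)$ and $\cQ=\cY\times\cP$, where
\[
\cY=\{y\in X: y=\id\text{ on }\Gamma_D\},\qquad \cP=(W^{1,q_r}\cap L^{q_p})(\Omega;\SL).
\]
In Theorem \ref{thm:main}, the set $\cY$ may be replaced by any weakly sequentially closed subset of it.

The density $W_p:\SL\to[0,\infty]$ is lower semicontinuous. The density $W_e:\Rn\to[0,\infty]$ is {\it polyconvex}, that is, $W_e=\mathbb W\circ\mathbb M$ with $\mathbb W:\R^{19}\to(-\infty,\infty]$ convex and lower semicontinuous. For some $c_1>0$,
\begin{equation}\label{eq:coer}
W_e(F)\ge c_1|F|^{q_e}-1/c_1,\qquad W_p(P)\ge c_1|P|^{q_p}-1/c_1 .
\end{equation}
We call $W_e$ {\it strictly polyconvex} if $\mathbb W$ can be chosen strictly convex on each segment in its domain along which the first component $F$ is not constant. This property is assumed only where stated.

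The {\it local dissipation} $D:\Rn\times\SL\times\SL\to[0,\infty)$ plays the role of the distance generated by $R(F,\cdot,\cdot)$. It is continuous and satisfies, for all arguments,
\begin{align}
&D(F,P_1,P_2)=0\ \Leftrightarrow\ P_1=P_2,\qquad D(F,P_1,P_2)\le c_2(1+|P_1|+|P_2|),\label{eq:D1}\\
&D(F,P_1,P_3)\le D(F,P_1,P_2)+D(F,P_2,P_3),\label{eq:D2}\\
&D(F_1,P_1,P_2)\le\big(1+\omega(|F_1-F_2|)\big)D(F_2,P_1,P_2).\label{eq:D3}
\end{align}
Here $\omega$ is continuous, nondecreasing, and bounded, with $\omega(0)=0$. We put
\[
\cD(G,P_1,P_2)=\int_\Omega D(G,P_1,P_2)\dd x,\qquad \cD_0=\cD(0,\cdot,\cdot).
\]
By \eqref{eq:D1} and dominated convergence, $\cD$ is continuous under $L^1$ convergence of its arguments. By \eqref{eq:D3}, $\cD(G,\cdot,\cdot)$ is comparable to $\cD_0$, uniformly in $G$.

Let $\kappa\in L^{q'}(0,T)$, where $q'=q/(q-1)$. Let the operator $S$ on $L^q(\Omega;\Rn)$ be either the identity or a {\it space mollification}
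\[
SF(x)=\int_\Omega\phi(x-z)F(z)\dd z,\qquad \phi\in L^1_{\rm loc}(\R^3).
\]
In the second case $S$ is compact. We define
\[
KF(t)=(\kappa*SF)(t)=\int_0^t\kappa(t-s)\,SF(s)\dd s .
\]
By H\"older's inequality, convolution with $\kappa$ is bounded from $L^q(\Omega\times(0,T);\Rn)$ to
\[
\cZ:=L^q\big(\Omega;C([0,T];\Rn)\big).
\]

The load satisfies $l\in W^{1,1}(0,T;X^*)$, and $\cE(t,y,P)=\cW(y,P)-\la l(t),y\ra$. A body force $b$ acts as the load $Jb$, where $\la Jb,v\ra=\int_\Omega b\cdot v\dd x$. Note that $J:X\to X^*$ is compact.

A state $(y,P)\in\cQ$ is {\it stable for} $(\ell,G)\in X^*\times L^q(\Omega;\Rn)$ if
\[
\cW(y,P)-\la\ell,y\ra\le\cW(\hat y,\hat P)-\la\ell,\hat y\ra+\cD(G,P,\hat P)\qquad\forall(\hat y,\hat P)\in\cQ .
\]
The initial state $(y_0,P_0)$ is stable for $(l(0),0)$, and $E_0:=\cE(0,y_0,P_0)<\infty$.

\subsection{Total dissipation}\label{sec:diss}

Let $G:[0,T]\to L^q(\Omega;\Rn)$ and $P:[0,T]\to\cP$. For a partition $\Pi=\{s=s_0<\dots<s_m=t\}$ with mesh $|\Pi|$, consider the function on $\Omega$ given by
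\[
\Sigma_\Pi(G,P)=\sum_{j=1}^mD\big(G(s_{j-1}),P(s_{j-1}),P(s_j)\big).
\]
The {\it total dissipation} is
\begin{equation}\label{eq:Diss}
\Diss_{[s,t]}(G,P)=\lim_{\eta\downarrow0}\ \sup_{|\Pi|\le\eta}\int_\Omega\Sigma_\Pi(G,P)\dd x .
\end{equation}

In \cite{SV} the supremum is taken over all partitions. This gives the same value if $D$ does not depend on $F$. In general, however, the trivial partition charges the whole plastic flow at the initial yield threshold, even if the material has softened since. We show in Section \ref{sec:sup} that, with that definition, even measure-valued solutions can fail to exist. We therefore read \cite[Theorem 5.1]{SV} with \eqref{eq:Diss}. Our two nonexistence theorems only use an upper bound on the dissipation, so they hold for both definitions.

\subsection{Main result}

\begin{Definition}[Mixed and energetic solutions]\label{def:sol}
Let $P:[0,T]\to\cP$ with $P(0)=P_0$. Let $(\pi_t)_{t\in[0,T]}$ be a measurable family of Borel probability measures, all concentrated on one bounded subset of $\cY$, with $\pi_0=\delta_{y_0}$. Set $\bar y(t)=\int y\dd\pi_t(y)$ and $G=K\nabla\bar y$. We call $(\pi,P)$ a {\it mixed solution} if, for every $t\in[0,T]$ and $\pi_t$-a.e.\ $y$,
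\begin{align}
&(y,P(t))\text{ is stable for }(l(t),G(t)),\label{eq:S}\\
&\cE(t,y,P(t))+\Diss_{[0,t]}(G,P)=E_0-\int_0^t\la\dot l(s),\bar y(s)\ra\dd s .\label{eq:E}
\end{align}
If $\pi_t=\delta_{y(t)}$ for every $t$, we call $(y,P)$ an {\it energetic solution}.
\end{Definition}

\begin{Theorem}[Existence]\label{thm:main}
Let the assumptions of Section {\rm\ref{sec:ass}} hold. In {\rm(i)} and {\rm(ii)}, suppose also that $S$ is a space mollification or that $W_e$ is strictly polyconvex.
\begin{enumerate}
\item[(i)] There exists a mixed solution.
\item[(ii)] For every $\eps\in(0,1]$ there is a body force $b_\eps$, with $b_\eps(0)=0$ and
\[
\|b_\eps\|_{W^{1,\infty}(0,T;X)}\le c\,\eps ,
\]
such that the problem with load $l+Jb_\eps$ has an energetic solution.
\item[(iii)] If $\kappa=0$ on $(0,h)$ for some $h>0$, the problem with load $l$ has an energetic solution.
\end{enumerate}
\end{Theorem}

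If $W_e(F)=\infty$ for $\det F\le0$, all deformations in these solutions satisfy $\det\nabla y>0$ a.e. The injectivity condition of Ciarlet and Ne\v cas \cite{CN} can be built into $\cY$.

Let us compare with \cite[Section 5.1]{SV}. There, $q_r>3$, $l$ is $C^1$, $\kappa\in W^{1,1}(0,T)$, $S$ is a space mollification with $\phi\in W^{1,\infty}$, and $D$ is symmetric. The densities are smooth and finite, they have continuous recession functions, and $W_e(F)\le c(1+|F|^{q_e})$. The conditions on the dependence of $D$ on $F$ are
\begin{equation}\label{eq:SVD}
\hat D\le cD(F,\cdot,\cdot),\qquad |D(F_1,\cdot,\cdot)-D(F_2,\cdot,\cdot)|\le c|F_1-F_2|\hat D
\end{equation}
for some function $\hat D\geq 0$. They give \eqref{eq:D3} with $\omega(s)=cs$.

This $\omega$ is unbounded, but that is harmless. Indeed, \eqref{eq:E} and Lemma \ref{lem:comp} below bound all solutions in $X$, independently of $D$ and uniformly for bounded sets of loads. For bounded $\phi$, it follows that $|K\nabla\bar y|\le M$ with $M$ independent of $D$. Composing $D$ with the projection of $F$ onto $\{|F|\le M\}$ makes $\omega$ bounded and does not change the solutions. Hence, Theorem \ref{thm:main} covers all the data of \cite{SV}.

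For such data, a mixed solution yields a measure-valued solution in the sense of \cite[Definition 5.1]{SV}, with deformation $\bar y$. One takes $\nu_{x,t}$ to be the image of $\pi_t$ under
\[
y\mapsto\big(\nabla y(x)P^{-1}(x,t),P(x,t),\nabla P(x,t)\big)
\]
and integrates \eqref{eq:S}--\eqref{eq:E} with respect to $\pi_t$. The concentration measure is zero and $\nabla P$ does not oscillate.

\subsection{Sharpness}

In Theorem \ref{thm:main}, the mixtures in (i), the perturbation in (ii), and the condition on $\kappa$ in (iii) cannot be omitted.

\begin{Theorem}[Nonexistence of function-valued solutions]\label{thm:chatter}
Let $\kappa\in W^{1,1}(0,T)$ with $\kappa(0)>0$. There are data satisfying both the assumptions of Section {\rm\ref{sec:ass}} and those of \cite[Section 5.1]{SV}, with $W_e$ frame indifferent and $l=0$, for which no energetic solution exists.

More precisely, for no $T'\in(0,T]$ are there $y\in L^\infty(0,T';\cY)$ and $P:[0,T']\to\cP$ with $P(0)=P_0$ such that, for a.e.\ $t\in(0,T')$, the state $(y(t),P(t))$ is stable for $(0,K\nabla y(t))$ and
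\begin{equation}\label{eq:ineq}
\cW(y(t),P(t))+\Diss_{[0,t]}(K\nabla y,P)\le E_0 .
\end{equation}
\end{Theorem}

The convolution in time cannot be omitted either. By the {\it unmollified problem} we mean Definition \ref{def:sol} with $\pi_t=\delta_{y(t)}$ and $G(t)=\nabla y(t)$, for an initial state which is stable for $(l(0),\nabla y_0)$.

\begin{Theorem}[Nonexistence without mollification]\label{thm:nomoll}
There are data as in Section {\rm\ref{sec:ass}}, with $W_e$ and $W_p$ smooth, $W_e$ frame indifferent and strictly polyconvex, and $(y_0,P_0)$ stable for $(0,\nabla y_0)$ in place of $(l(0),0)$, with the following property. For all $l$ in a nonempty open subset of $\{l\in W^{1,1}(0,T;X^*):l(0)=0\}$, the unmollified problem has no energetic solution, even if \eqref{eq:E} is weakened to the inequality $\le$.
\end{Theorem}

Some questions are not decided here. We do not know whether (iii) extends to kernels with $\kappa(0)=0$ which do not vanish near $0$. The dissipations in the counterexamples satisfy the stated assumptions, but are not derived from a specific yield function and plastic potential. Finally, Theorem \ref{thm:nomoll} does not exclude weaker notions of solution, such as those in a rescaled time.

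\section{Proof of Theorem \ref{thm:main}: existence}\label{sec:proof}

We prove (i) and (ii) together, with a parameter $\eps\in[0,1]$. The value $\eps=0$ gives (i). Part (iii) is proved in Section \ref{sec:delay}.

\subsection{Coercivity and compactness}

The weak compactness below is as in \cite{MM}. The strong convergence is an argument of Visintin type \cite{Visintin}.

\begin{Lemma}[Sublevels of the energy]\label{lem:comp}
On $\cQ$ one has
\[
\|y\|_X^q+\|P\|_{q_p}^{q_p}+\|\nabla P\|_{q_r}^{q_r}\le c\,(1+\cW(y,P)).
\]
If $\sup_k\cW(y_k,P_k)<\infty$, then along a subsequence $y_k\rightharpoonup y$ in $X$ and $P_k\to P$ in $L^1$, where $(y,P)\in\cQ$ and $\cW(y,P)\le\liminf_k\cW(y_k,P_k)$. If moreover $W_e$ is strictly polyconvex and $\cW(y_k,P_k)\to\cW(y,P)$, then $y_k\to y$ strongly in $X$.
\end{Lemma}

\begin{proof}
The bound follows from \eqref{eq:coer}, the estimate $|\nabla y|\le|\nabla yP^{-1}||P|$, and the inequalities of Young and Poincar\'e. It gives the two convergences, and we may assume that $P_k\to P$ a.e.

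Set $F_k=\nabla y_kP_k^{-1}$ and $F=\nabla yP^{-1}$. As $q>3$, we have $\mathbb M(\nabla y_k)\rightharpoonup\mathbb M(\nabla y)$ in $L^{q/3}$, see \cite{Ball}. The sequence $\mathbb M(F_k)$ is bounded in $L^{q_e/3}$, with $q_e>3$. By \eqref{eq:minors} and Egorov's theorem, its weak limit is $\mathbb M(F)$. Hence, each of the three terms in \eqref{eq:W} is lower semicontinuous along the sequence.

If the energies converge, then so do the elastic energies. Let $\nu_x$ be a Young measure generated by a subsequence of $\mathbb M(F_k)$. Its barycenter is $\mathbb M(F(x))$, and
\[
\int_\Omega\int\mathbb W\dd\nu_x\dd x\le\int_\Omega W_e(F)\dd x .
\]
Thus equality holds in Jensen's inequality for a.e.\ $x$. Suppose that the first marginal of $\nu_x$ is not a Dirac mass. Splitting $\nu_x$ along a hyperplane in the first component gives two parts whose barycenters have different first components. Strict polyconvexity then makes Jensen's inequality strict. We conclude that $F_k\to F$ in measure.

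By lower semicontinuity of $W_e$ and convergence of the integrals, $W_e(F_k)\to W_e(F)$ in $L^1$. So $|F_k|^{q_e}$ is equi-integrable, and by H\"older's inequality so is $|\nabla y_k|^q$. Vitali's theorem ends the proof.
\end{proof}

Without space mollification, $K\nabla y(x,\cdot)$ is continuous for a.e.\ $x$, but not uniformly in $x$. The next lemma compensates for this. For $G\in\cZ$, let
\[
o_\eta(x)=\sup_{|t-s|\le\eta}|G(x,t)-G(x,s)| .
\]

\begin{Lemma}[Majorant]\label{lem:maj}
Let $G\in\cZ$ and let $P:[0,T]\to\cP$ have finite variation with respect to $\cD_0$. There is $V\in L^1(\Omega)$ such that $\Sigma_\Pi(G,P)\le V$ a.e., for every partition $\Pi$ of a subinterval of $[0,T]$. Moreover,
\begin{equation}\label{eq:rho}
\rho(\eta):=\int_\Omega\omega(o_\eta)V\dd x\to0\quad\text{as }\eta\to0,
\end{equation}
and $\Diss_{[0,t]}(G,P)\le\Diss_{[0,a]}(G,P)+\Diss_{[a,t]}(G,P)$ for $0\le a\le t$.
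\end{Lemma}

\begin{proof}
By \eqref{eq:D2}, $\Sigma_\Pi(0,P)$ increases under refinement. Take nested partitions $\Pi_k$ of $[0,T]$ such that $\int_\Omega\Sigma_{\Pi_k}(0,P)\dd x$ tends to the variation, and let $V_0=\lim_k\Sigma_{\Pi_k}(0,P)$. For any $\Pi$, the function $\lim_k\Sigma_{\Pi\cup\Pi_k}(0,P)$ dominates $V_0$ and has the same integral, so it equals $V_0$. Hence $\Sigma_\Pi(0,P)\le V_0$, and we may take $V=(1+\sup\omega)V_0$.

Dominated convergence gives \eqref{eq:rho}. By \eqref{eq:D2}--\eqref{eq:D3}, inserting the point $a$ in $\Pi$ lowers $\int_\Omega\Sigma_\Pi(G,P)\dd x$ by at most $\rho(|\Pi|)$. This proves the last claim.
\end{proof}

\subsection{Discrete solutions}\label{sec:discrete}

Fix $n$ and let $t_i=iT/n$. We construct states $(y^i,P^i)$, starting from $(y^0,P^0)=(y_0,P_0)$. Their interpolants are $(y_n,P_n)(t)=(y^i,P^i)$ for $t\in[t_i,t_{i+1})\cap[0,T]$. We set
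\begin{equation}\label{eq:feedback}
G_n=K\nabla y_n,\qquad l_n(t)=l(t)+\eps\int_0^tJy_n(s)\dd s .
\end{equation}
Both $G_n(t_i)$ and $l_n(t_i)$ depend on $y^0,\dots,y^{i-1}$ only. By Lemma \ref{lem:comp}, we can therefore choose $(y^i,P^i)$ as a minimizer on $\cQ$ of
\[
(y,P)\mapsto\cW(y,P)-\la l_n(t_i),y\ra+\cD(G_n(t_i),P^{i-1},P).
\]
By \eqref{eq:D2}, and by assumption if $i=0$,
\begin{equation}\label{eq:dstab}
(y^i,P^i)\text{ is stable for }(l_n(t_i),G_n(t_i)).
\end{equation}

\subsection{A priori estimates}

Let $d_n(t)=\sum_{0<t_i\le t}\cD(G_n(t_i),P^{i-1},P^i)$. We compare each minimizer with the preceding state and sum. Since $\dot l_n=\dot l+\eps Jy_n$, for every $t\in[0,T]$ we obtain
\begin{equation}\label{eq:den}
\cW(y_n(t),P_n(t))-\la l_n(t),y_n(t)\ra+d_n(t)\le E_0-\int_0^t\big(\la\dot l,y_n\ra+\eps\|y_n\|_2^2\big)\dd s .
\end{equation}
With $m=\sup_t\|y_n(t)\|_X$, Lemma \ref{lem:comp} gives $m^q\le c(1+m+m^2)$. As $q>2$, we deduce that, uniformly in $n$ and $\eps$,
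\begin{equation}\label{eq:bound}
\sup_t\big(\|y_n(t)\|_X+\cW(y_n(t),P_n(t))\big)+d_n(T)\le c .
\end{equation}

\subsection{Convergence}\label{sec:conv}

Subsequences are not relabeled.

{\it The plastic strain.} We use the usual Helly argument. All $P_n(t)$ lie in a subset of $\cP$ which is compact in $L^1$, and
\begin{equation}\label{eq:var}
\cD_0(P_n(s),P_n(t))\le c\,(d_n(t)-d_n(s))\qquad\text{for }s<t .
\end{equation}
We may assume that $d_n\to d$ pointwise. We may also assume that $P_n(s)\to P(s)$ for all $s$ in a countable dense set containing $0$ and the jumps of $d$. For any other $t$, pick $s_k\uparrow t$ in this set such that $P(s_k)$ converges, and call the limit $P(t)$. Every cluster point $P'$ of $(P_n(t))$ satisfies $\cD_0(P(s_k),P')\le c(d(t)-d(s_k))\to0$, so $P'=P(t)$. Thus
\[
P_n(t)\to P(t)\quad\text{in }L^1\quad\text{for every }t\in[0,T].
\]
By \eqref{eq:bound}--\eqref{eq:var}, $P$ has finite variation with respect to $\cD_0$.

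{\it The deformation.} All $y_n(t)$ lie in a closed ball $B$ of $X$. We give $B$ the weak topology, which is compact and metrizable, and for which $\|\cdot\|_2$ is continuous. Let $(\pi_t)$ be the Young measure on $B$ provided by Lemma \ref{lem:young}. At $t=0$ and on the exceptional null set, we redefine $\pi_t$ as the Dirac mass at a cluster point of $(y_n(t))$. Then, for every $t$,
\begin{equation}\label{eq:supp}
\supp\pi_t\text{ consists of weak cluster points of }(y_n(t)).
\end{equation}
Moreover, $y_n\stackrel{*}{\rightharpoonup}\bar y$ in $L^\infty(0,T;X)$. Since $J$ is compact,
\[
l_n\to l_\eps:=l+Jb_\eps\quad\text{in }C([0,T];X^*),\qquad\text{where }\ b_\eps(t):=\eps\int_0^t\bar y(s)\dd s .
\]
By \eqref{eq:bound}, $b_\eps$ satisfies the bound in (ii).

{\it The mollified gradient.} We claim that
\begin{equation}\label{eq:Gconv}
G_n\to G:=K\nabla\bar y\quad\text{in }\cZ .
\end{equation}
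We first check that all the functions $S\nabla y_n(t)$ lie in a compact subset of $L^q(\Omega;\Rn)$. This is clear if $S$ is compact. Otherwise, $W_e$ is strictly polyconvex. Consider any sequence $(v_k,Q_k)$ of discrete states, and a subsequence converging to some $(v,Q)$ as in Lemma \ref{lem:comp}. Testing \eqref{eq:dstab} with $(v,Q)$ gives
\[
\cW(v_k,Q_k)\le\cW(v,Q)+\la\ell_k,v_k-v\ra+c\,\cD_0(Q_k,Q),
\]
where the loads $\ell_k$ lie in a compact subset of $X^*$. The last two terms tend to zero. So the energies converge, and $v_k\to v$ strongly by Lemma \ref{lem:comp}.

Now let $A_k$ be the operator of averaging over the intersections of $\Omega$ with the dyadic cubes of side $2^{-k}$. It converges to the identity uniformly on compact subsets of $L^q$. Hence $\kappa*A_kS\nabla y_n\to G_n$ in $\cZ$ as $k\to\infty$, uniformly in $n$, and likewise $\kappa*A_kS\nabla\bar y\to G$. For fixed $k$, the operator $A_k$ has finite rank. Also, convolution with $\kappa$ is compact from $L^q(0,T)$ to $C([0,T])$, by the Arzel\`a--Ascoli theorem. So $\kappa*A_kS\nabla y_n\to\kappa*A_kS\nabla\bar y$ in $\cZ$ as $n\to\infty$, and \eqref{eq:Gconv} follows.

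\subsection{Stability}

Fix $t\in[0,T]$ and $y\in\supp\pi_t$. We pass to the limit in \eqref{eq:dstab} at the last node $t_i\le t$, along a subsequence given by \eqref{eq:supp}. We have $l_n(t_i)\to l_\eps(t)$ in $X^*$ and $G_n(t_i)\to G(t)$ in $L^q$. Lemma \ref{lem:comp} and the continuity of $\cD$ give
\begin{equation}\label{eq:stab}
(y,P(t))\text{ is stable for }(l_\eps(t),G(t))\qquad\forall y\in\supp\pi_t .
\end{equation}
In particular, all these $y$ have the same energy, namely,
\[
\cI(t):=\min_{v\in\cY}\big(\cW(v,P(t))-\la l_\eps(t),v\ra\big).
\]

\subsection{Upper energy estimate}\label{sec:upper}

Fix $t$ and a partition $\Pi$ of $[0,t]$ with $|\Pi|\le\eta$. By \eqref{eq:Gconv}, the functions $\theta_n(x)=\sup_s|G_n(x,s)-G(x,s)|$ tend to zero in measure. Applying \eqref{eq:D2} and then \eqref{eq:D3} on each interval of $\Pi$, we find
\[
\Sigma_\Pi(G,P_n)\le\big(1+\omega(o_\eta+\theta_n)\big)\sum_{0<t_i\le t}D(G_n(t_i),P^{i-1},P^i)\quad\text{a.e.\ in }\Omega .
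\]
Lemma \ref{lem:maj} and Fatou's lemma yield
\[
\int_\Omega\Sigma_\Pi(G,P)\dd x-\rho(\eta)\le\int_\Omega\frac{\Sigma_\Pi(G,P)}{1+\omega(o_\eta)}\dd x\le\lim_nd_n(t)=d(t).
\]
Hence $\Diss_{[0,t]}(G,P)\le d(t)$. We now pass to the limit in \eqref{eq:den}, using Lemma \ref{lem:young} on the right-hand side. Since $\int\|y\|_2^2\dd\pi_s=\|\bar y(s)\|_2^2+\int\|y-\bar y(s)\|_2^2\dd\pi_s$, we get
\begin{equation}\label{eq:upper}
\cI(t)+\Diss_{[0,t]}(G,P)+\eps\int_0^t\!\!\int\|y-\bar y(s)\|_2^2\dd\pi_s(y)\dd s\le E_0-\int_0^t\la\dot l_\eps,\bar y\ra\dd s .
\end{equation}

\subsection{Lower energy estimate}\label{sec:lower}

Let $s<s'$. We test \eqref{eq:stab} at time $s$ with $(y,P(s'))$, where $y\in\supp\pi_{s'}$, and integrate with respect to $\pi_{s'}$. This gives
\[
\cI(s)\le\cI(s')+\la l_\eps(s')-l_\eps(s),\bar y(s')\ra+\cD(G(s),P(s),P(s')).
\]
We sum over the partitions of $[0,t]$ which Lemma \ref{lem:riemann} associates with $\bar y$. The corresponding step functions are bounded and converge to $\bar y$ in measure. So the load terms converge to $\int_0^t\la\dot l_\eps,\bar y\ra\dd s$, and \eqref{eq:Diss} gives
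\begin{equation}\label{eq:lower}
\cI(t)+\Diss_{[0,t]}(G,P)\ge E_0-\int_0^t\la\dot l_\eps,\bar y\ra\dd s .
\end{equation}

By \eqref{eq:stab}--\eqref{eq:lower}, $(\pi,P)$ is a mixed solution for the load $l_\eps$. For $\eps=0$ this is (i). For $\eps>0$, comparing \eqref{eq:upper} with \eqref{eq:lower} at $t=T$ shows that $\pi_s$ is a Dirac mass for a.e.\ $s$. At the remaining times, we replace $\pi_s$ by the Dirac mass at a point of its support. This affects neither $G$, nor $l_\eps$, nor the integral in \eqref{eq:E}, and (ii) follows.

\subsection{Kernels vanishing near zero}\label{sec:delay}

Suppose that $(y,P)$ is an energetic solution on $[0,a]$, which is trivially the case for $a=0$. Let $a'=\min\{a+h,T\}$. Then $G=K\nabla y$ is already determined on $[0,a']$, however $y$ is continued.

We run the scheme on $[a,a']$ from $(y(a),P(a))$, with $\eps=0$ and with $G_n:=G$ in \eqref{eq:feedback}. The additional hypothesis of (i)--(ii) served only to prove \eqref{eq:Gconv}, which is now trivial. We obtain $P$ and $\pi$ satisfying \eqref{eq:stab} and, for $t\in[a,a']$,
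\begin{equation}\label{eq:step}
\cI(t)+\Diss_{[a,t]}(G,P)\le\cI(a)-\int_a^t\la\dot l,\bar y\ra\dd s .
\end{equation}
The set
\[
\{(t,v)\in(a,a']\times B:\ v\in\supp\pi_t,\ \la\dot l(t),v\ra\le\la\dot l(t),\bar y(t)\ra\}
\]
is product measurable, and its $t$-sections are nonempty. We continue $y$ by a measurable selection, see Lemma \ref{lem:sel}. Then $(y(t),P(t))$ is stable for every $t$, and \eqref{eq:step} remains true with $y$ in place of $\bar y$.

Together with \eqref{eq:E} at time $a$ and Lemma \ref{lem:maj}, this gives the inequality $\le$ in \eqref{eq:E} on $[0,a']$. The proof of \eqref{eq:lower} uses only stability, so it gives the opposite inequality. After finitely many steps we reach $T$. \qed

\section{Proof of Theorem \ref{thm:chatter}: nonexistence of function-valued solutions}\label{sec:chatter}

We construct a body whose stress-free deformations are either untwisted or twisted by one full turn. The sign of a plastic shear $\gamma$ decides which kind is available. Through the dissipation, each kind drives $\gamma$ towards the side where only the other kind is available.

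\subsection{The data}

Let $q_e=q_p=8$, $q=q_r=4$, $\mu=1$, and $l=0$. Set $\sigma=10^{-2}$ and $r_*=2+\sigma$. We use cylindrical coordinates $(r,\theta,x_3)$, with frame $(e_r,e_\theta,e_3)$, and define
\begin{align*}
\Omega_0&=\{r<x_3<2r,\ 1<x_3<4\},\\
\Omega&=\Omega_0\cup\{x_3/2<r<r_*,\ 4\le x_3<4+\sigma^2\}.
\end{align*}
Thus $\Omega$ is a conical shell with a small step on top. It is a Lipschitz domain on which $1/2<r<4$. Let $\Gamma_D$ consist of the two conical faces. The rest of the boundary is horizontal, except for the wall of the step,
\[
\Gamma_*=\{r=r_*,\ 4<x_3<4+\sigma^2\}.
\]
Let $\phi\in C_c^\infty(\R^3)$ be nonnegative and equal to $1$ on $\Omega-\Omega$.

{\it Elastic energy.} Let $\mathcal C\subset\R^3\times\R^3$ be the convex hull of the compact set
\[
\{(u,v):\ |u|\le400,\ |v|=1,\ -2\pi\le u\cdot v\le0\},
\]
and let $h_{\mathcal C}$ be its support function. On $\mathcal C$ we have $|v|\le1$. Since the unit ball is strictly convex,
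\begin{equation}\label{eq:extreme}
(u,v)\in\mathcal C,\ |v|=1\quad\Longrightarrow\quad-2\pi\le u\cdot v\le0 .
\end{equation}
Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi>0$ on $(0,\infty)$, and $\chi'=1$ on $[1,\infty)$. With $N(F)=((\cof F)e_2,(\cof F)e_3)$, set
\begin{align*}
W_e(F)={}&\chi(|F|^2-400)^4+\chi(|Fe_2|^2-1)+\chi\big((\det F-1)^2\big)\\
&+\int_{\mathbb S^5}\chi\big(\xi\cdot N(F)-h_{\mathcal C}(\xi)\big)\dd\xi .
\end{align*}
This density is smooth and polyconvex, and it equals $|F|^8+O(|F|^6)$ at infinity. It is frame indifferent, because $\mathcal C$ is invariant under simultaneous rotations of $u$ and $v$. Its zero set is
\[
Z=\{F:\ |F|\le20,\ |Fe_2|\le1,\ \det F=1,\ N(F)\in\mathcal C\}\supset\SO .
\]
We shall use the estimates
\begin{equation}\label{eq:flat}
\begin{aligned}
&W_e(F)\le c\,{\rm dist}(F,Z)^4&&\text{on bounded sets},\\
&|\partial_FW_e(F)||F|\le c\big(W_e(F)^{1/2}+W_e(F)\big)&&\text{on }\Rn .
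\end{aligned}
\end{equation}
The first holds because all derivatives of $W_e$ vanish on $Z$. The second holds on bounded sets for any nonnegative $C^2$ function, and for large $|F|$ because $|\partial_FW_e(F)|\le c|F|^7$ there.

{\it Plastic energy and dissipation.} For $Q\in\Rn$ let $p_\pm(Q)=Q_{13}\pm Q_{23}$, and let $Q^\circ$ be $Q$ with the entries $Q_{13}$ and $Q_{23}$ set to zero. Consider the linear forms
\[
\alpha(F)=\frac{4F_{11}}{|\Omega|},\qquad\beta(F)=\frac{F_{21}-F_{12}}{r_*\mathcal H^2(\Gamma_*)}+\frac{3\sigma F_{11}}{|\Omega|},
\]
and let $\varrho_\pm(F)$ be the projection of $2-(\alpha\pm\beta)(F)$ onto $[1,3]$. Set
\begin{align*}
W_p(P)&=\frac12\sum_\pm(p_\pm(P)-2)^2+\chi(|P|^2-400)^4,\\
D(F,P_1,P_2)&=\sum_\pm\varrho_\pm(F)\,|p_\pm(P_2-P_1)|+50\,|(P_2-P_1)^\circ| .
\end{align*}
Then $D$ is symmetric and satisfies \eqref{eq:D1}--\eqref{eq:D3}, as well as \eqref{eq:SVD} with $\hat D=|P_1-P_2|$. The recession function of both densities is $|\cdot|^8$.

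{\it Initial state.} Let $y_0=\id$ and $P_0=e_1\otimes e_r+e_2\otimes e_\theta+e_3\otimes e_3$. Since $P_0(x)\in\SO$, the initial elastic energy is zero. We have $|\nabla P_0|^2=2/r^2$. Integrating by parts in $\theta$, we get, for all $Q\in W^{1,4}(\Omega;\Rn)$,
\begin{equation}\label{eq:force}
\Big|\int_\Omega|\nabla P_0|^2\nabla P_0:\nabla Q\dd x\Big|=\Big|\int_\Omega\frac2{r^4}(P_0-e_3\otimes e_3):Q\dd x\Big|\le46\|Q^\circ\|_1 .
\end{equation}
For $P\in\cP$ write $U=(P-P_0)^\circ$ and $H=\nabla(P-P_0)$. The identity
\[
\tfrac14|A+H|^4-\tfrac14|A|^4-|A|^2A:H=\tfrac12|A|^2|H|^2+\tfrac14(2A:H+|H|^2)^2,
\]
used with $A=\nabla P_0$, gives a constant $c_0>0$ such that
\begin{equation}\label{eq:grad}
\tfrac14\|\nabla P\|_4^4-\tfrac14\|\nabla P_0\|_4^4\ge-46\|U\|_1+c_0\big(\|H\|_2^2+\|H\|_4^4\big).
\end{equation}
As $\varrho_\pm(0)=2$, for all $(y,P)\in\cQ$ we obtain
\begin{equation}\label{eq:init}
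\cW(y,P)+\cD_0(P_0,P)\ge E_0+\int_\Omega W_e(\nabla yP^{-1})\dd x+\frac12\sum_\pm\|p_\pm(P)\|_2^2+4\|U\|_1 .
\end{equation}
So the initial state is stable, and all the assumptions are met.

\subsection{Stress-free deformations}

Let $P_{a,\gamma}=P_0+(ae_1+\gamma e_2)\otimes e_3$ for constants $a$ and $\gamma$. Then $P_{a,\gamma}\in\cP$, $p_\pm(P_{a,\gamma})=a\pm\gamma$, and
\begin{equation}\label{eq:Pa}
P_{a,\gamma}^{-1}e_2=e_\theta,\qquad P_{a,\gamma}^\top e_2=e_\theta+\gamma e_3,\qquad P_{a,\gamma}^\top e_3=e_3 .
\end{equation}
Let $M(a,\gamma)=\{y\in\cY:\nabla yP_{a,\gamma}^{-1}\in Z\text{ a.e.}\}$.

\begin{Lemma}[Two classes of deformations]\label{lem:twist}
Let $|a|,|\gamma|\le\sigma$. Then $M(a,\gamma)\neq\emptyset$. For each $y\in M(a,\gamma)$, the matrix $A=\int_\Omega\nabla y\dd x$ satisfies
\begin{equation}\label{eq:relay}
3\le\alpha(A)\le5,\qquad\sigma/2\le|\beta(A)|\le2,\qquad\gamma\,\beta(A)\le0 .
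\end{equation}
\end{Lemma}

\begin{proof}
{\it Step 1: twist maps.} Given a Lipschitz function $\psi(r,x_3)$, consider
\begin{equation}\label{eq:twist}
y=r\,e_r(\theta+\psi)+x_3e_3 .
\end{equation}
Denote by $\tilde e_r$ and $\tilde e_\theta$ the frame vectors at the angle $\theta+\psi$. Then
\[
\nabla y\,e_r=\tilde e_r+r\partial_r\psi\,\tilde e_\theta,\qquad\nabla y\,e_\theta=\tilde e_\theta,\qquad\nabla y\,e_3=e_3+r\partial_3\psi\,\tilde e_\theta .
\]
By \eqref{eq:minors} and \eqref{eq:Pa}, the matrix $F=\nabla yP_{a,\gamma}^{-1}$ has $\det F=|Fe_2|=1$ and
\begin{equation}\label{eq:NF}
N(F)=\big(\tilde e_\theta-r\partial_r\psi\,\tilde e_r+(\gamma-r\partial_3\psi)e_3,\ e_3\big).
\end{equation}
Take $\psi=2\pi n(x_3/r-1)$, with $n=0$ if $\gamma\le0$ and $n=1$ if $\gamma>0$. Then $y=\id$ on $\Gamma_D$ and $\gamma-r\partial_3\psi\in[-2\pi,0]$. Also, $|F|\le(1+2\sigma)\sqrt{3+20\pi^2}<20$. Hence $y\in M(a,\gamma)$.

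{\it Step 2: each $y\in M(a,\gamma)$ is a twist map on $\Omega_0$.} By \eqref{eq:Pa},
\[
|\nabla y|\le21,\qquad|\nabla y\,e_\theta|\le1,\qquad|\partial_1y\times\partial_2y|=|(\cof\nabla y)e_3|\le1 .
\]
In particular, $y$ is Lipschitz. For a.e.\ $x_3\in(1,4)$, consider the planar map $u=(y_1,y_2)(\cdot,x_3)$ on the annulus $\mathcal A=\{x_3/2<r<x_3\}$. It is the identity on $\partial\mathcal A$, so the degree formula gives
\begin{equation}\label{eq:degree}
\int_{\mathcal A}\varphi(u)\det\nabla u=\int_{\mathcal A}\varphi\qquad\forall\varphi\in C(\R^2).
\end{equation}
Now $\det\nabla u=e_3\cdot(\partial_1y\times\partial_2y)\le1$. Choosing $\varphi=1$ shows that $\det\nabla u=1$ and $\partial_1y\times\partial_2y=e_3$ a.e. So $y_3$ is constant on the slice, and $y_3=x_3$. By \eqref{eq:degree}, $u$ preserves the Lebesgue measure of $\mathcal A$. In particular, it maps $\overline{\mathcal A}$ into itself.

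It follows that $(y_1,y_2)$ does not vanish on $\overline{\Omega_0}$. This set deformation retracts onto its face $\{x_3=r\}$, where $y=\id$. We can thus write $y=\rho\,e_r(\theta+\psi)+x_3e_3$, with $\rho>0$ and $\psi$ Lipschitz on $\overline{\Omega_0}$, and with $\psi=0$ on that face. From $|\nabla y\,e_\theta|\le1$ we get
\[
1+\partial_\theta\psi\le r/\rho .
\]
Multiplying by $r^{-2}$ and integrating gives $\int_{\mathcal A}r^{-2}\le\int_{\mathcal A}(r\rho)^{-1}$. Since $u$ preserves measure, $\int_{\mathcal A}\rho^{-2}=\int_{\mathcal A}r^{-2}$. Hence $\int_{\mathcal A}(r^{-1}-\rho^{-1})^2\le0$, that is, $\rho=r$. Then $\partial_\theta\psi\le0$, and periodicity gives $\partial_\theta\psi=0$. So \eqref{eq:twist} holds on $\overline{\Omega_0}$. On the face $\{x_3=2r\}$ we have $\psi=2\pi n$ for some integer $n$.

{\it Step 3: the number of turns.} By \eqref{eq:extreme} and \eqref{eq:NF}, we have $\gamma\le r\partial_3\psi\le\gamma+2\pi$. Integrating vertically from the face $\{x_3=r\}$ gives
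\begin{equation}\label{eq:psi}
\gamma\Big(\frac{x_3}r-1\Big)\le\psi(r,x_3)\le(\gamma+2\pi)\Big(\frac{x_3}r-1\Big)\quad\text{on }\overline{\Omega_0}\cap\{r\ge1\}.
\end{equation}
At $(r,x_3)=(2,4)$ this reads $\gamma\le2\pi n\le\gamma+2\pi$. Therefore,
\begin{equation}\label{eq:alt}
\text{either }\ n=0\text{ and }\gamma\le0,\qquad\text{or }\ n=1\text{ and }\gamma\ge0 .
\end{equation}
Let $\psi_*=\psi(r_*,4)$. Since $|r\partial_r\psi|\le21$, we have $|\psi_*-2\pi n|\le21\sigma/2<1$. Moreover, \eqref{eq:psi} gives
\[
-\sigma\le\psi_*\le2\pi+\sigma-\frac{4\pi\sigma}{2+\sigma}\le2\pi-5.2\,\sigma .
\]
Hence $\sin\psi_*\ge-\sigma$ if $n=0$, and $\sin\psi_*\le-5\sigma$ if $n=1$.

{\it Step 4: the mean gradient.} We apply the divergence theorem to $y-\id$. For horizontal derivatives, only $\Gamma_*$ contributes. As $|\nabla y|\le21$ and $\Gamma_*$ is within distance $\sigma$ of $\Gamma_D$, we have $|y-\id|\le1$ on $\Gamma_*$. Thus
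\begin{equation}\label{eq:clock}
\Big|\frac{A_{11}}{|\Omega|}-1\Big|\le\frac{\mathcal H^2(\Gamma_*)}{|\Omega|}<10^{-3},\qquad A_{21}-A_{12}=\int_{\Gamma_*}y\cdot e_\theta\dd\mathcal H^2 .
\end{equation}
On $\Gamma_*$ we have $|y\cdot e_\theta-r_*\sin\psi_*|\le21\sigma^2$. It follows that $|\beta(A)-\sin\psi_*-3\sigma|\le\sigma$. So $\beta(A)\ge\sigma$ if $n=0$, and $\beta(A)\le-\sigma$ if $n=1$. Together with \eqref{eq:alt} and \eqref{eq:clock}, this proves \eqref{eq:relay}.
\end{proof}

\subsection{The plastic strain}

Assume, for a contradiction, that $(y,P)$ has the properties stated in Theorem \ref{thm:chatter} at all times in a set $\mathcal T\subset(0,T')$ of full measure. Constants may now depend on $(y,P)$.

Let $A(t)=\int_\Omega\nabla y(t)\dd x$. By the choice of $\phi$, the function $G=K\nabla y=\kappa*A$ does not depend on $x$. It is Lipschitz in time, with
\begin{equation}\label{eq:Gdot}
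G(0)=0,\qquad\dot G=\kappa(0)A+\dot\kappa*A .
\end{equation}
Set $w_\pm=(\alpha\pm\beta)(G)$. By reducing $T'$, we may assume that
\begin{equation}\label{eq:short}
|w_\pm|\le\sigma\ \text{ on }[0,T'],\qquad\int_0^{T'}|\dot\kappa|\dd s<\frac{\sigma\kappa(0)}4 .
\end{equation}
In particular, $\varrho_\pm(G)=2-w_\pm$. Define the Lipschitz functions
\[
p^*_\pm(t)=\max_{0\le s\le t}w_\pm(s),\qquad a=\tfrac12(p_+^*+p_-^*),\qquad\gamma=\tfrac12(p_+^*-p_-^*),
\]
and let $P^*(t)=P_{a(t),\gamma(t)}$. Note that $|a|,|\gamma|\le\sigma$.

\begin{Lemma}[Identification]\label{lem:ident}
For $t\in\mathcal T$ one has $P(t)=P^*(t)$ and $y(t)\in M(a(t),\gamma(t))$.
\end{Lemma}

\begin{proof}
By \eqref{eq:ineq}, $P(t)$ is bounded in $W^{1,4}\subset L^\infty$, uniformly for $t\in\mathcal T$. Write $p_\pm=p_\pm(P(t))$, let $U$ and $H$ be as in \eqref{eq:grad}, and put
\[
\Delta(t)=\|U\|_1+\sum_\pm\|p_\pm-p_\pm^*\|_2^2+\|H\|_2^2+\|H\|_4^4 .
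\]
This quantity is bounded on $\mathcal T$. Since $H=\nabla(P-P^*)$, we have $\|P-P^*\|_{W^{1,2}}^2\le c\Delta$.

{\it Step 1: use of the energy inequality.} Fix $t\in\mathcal T$. The functions $\bar p_\pm=\int_\Omega p_\pm\dd x$ vanish at time $0$ and have bounded variation on $[0,t]$. Moreover, $\varrho_\pm(G)\ge2-p^*_\pm\ge0$. Passing to the limit in Riemann--Stieltjes sums and integrating by parts, we get
\begin{align*}
\Diss_{[0,t]}(G,P)&\ge50\|U(t)\|_1+\sum_\pm\int_0^t(2-p^*_\pm)\dd\bar p_\pm\\
&=50\|U(t)\|_1+\sum_\pm\Big((2-p^*_\pm(t))\bar p_\pm(t)+\int_0^t\dot p^*_\pm\bar p_\pm\dd s\Big).
\end{align*}
For either sign, we also have the identity
\[
\tfrac12\|p-2\|_2^2-2|\Omega|+(2-p^*)\bar p=\tfrac12\|p-p^*\|_2^2-|\Omega|\int_0^t\dot p^*p^*\dd s .
\]
Inserting these two relations and \eqref{eq:grad} in \eqref{eq:ineq} yields
\begin{equation}\label{eq:rel}
\Delta(t)\le c\sum_\pm\int_0^t\dot p^*_\pm\big(|\Omega|p^*_\pm-\bar p_\pm\big)\dd s .
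\end{equation}

{\it Step 2: use of stability.} Fix $t\in\mathcal T$, and let $F=\nabla y(t)P(t)^{-1}$ and $\Phi=\int_\Omega W_e(F)\dd x$. We first test stability with $(y^*,P(t))$, where $y^*\in M(a(t),\gamma(t))$. By \eqref{eq:flat} and Sobolev's inequality,
\begin{equation}\label{eq:Phi}
\Phi\le\int_\Omega W_e(\nabla y^*P^{-1})\dd x\le c\|P-P^*\|_4^4\le c\Delta^2 .
\end{equation}
Next, fix a sign and let $v=(e_1\pm e_2)/2$. For $h>0$, we test stability with $\hat y=y(t)$ and
\[
\hat P=(I+h\,v\otimes e_3)P=P+h\,(v\otimes e_3+Q),\qquad Q=v\otimes U^\top e_3 .
\]
Here $\det\hat P=1$, $|Q|\le|U|$, and $|\nabla Q|\le|H|$. We bound the right derivative of each term at $h=0$ from above.
\begin{itemize}
\item The elastic strain is $F(I-h\,v\otimes e_3)$. By \eqref{eq:flat} and \eqref{eq:Phi}, the elastic energy contributes at most $c(\Phi^{1/2}+\Phi)\le c\Delta$.
\item The quadratic part of $W_p$ contributes at most $\bar p_\pm-2|\Omega|+c\|U\|_1$. Its other part vanishes near the values of $P^*$, so it contributes at most $c\|P-P^*\|_2^2$.
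\item The gradient term contributes $\int_\Omega|\nabla P|^2\nabla P:\nabla Q\dd x$. By \eqref{eq:force}, this is at most $46\|U\|_1+c\int_\Omega(|H|+|H|^3)|H|\dd x$.
\item The dissipation contributes at most $|\Omega|(2-w_\pm)+c\|U\|_1$.
\end{itemize}
By stability, the sum of the derivatives is nonnegative. Hence
\[
|\Omega|w_\pm(t)-\bar p_\pm(t)\le c\Delta(t)\qquad\forall t\in\mathcal T .
\]

{\it Step 3: conclusion.} We have $0\le\dot p^*_\pm\le c$, and $\dot p^*_\pm=0$ wherever $p^*_\pm\neq w_\pm$. By \eqref{eq:rel} and Step 2, the bounded nondecreasing function $\Delta^*(t)=\sup_{\mathcal T\cap(0,t]}\Delta$ satisfies $\Delta^*(t)\le c\int_0^t\Delta^*\dd s$. By Gronwall's lemma it vanishes. So $P=P^*$ on $\mathcal T$, and $\Phi=0$ by \eqref{eq:Phi}.
\end{proof}

\subsection{The contradiction}

By Lemmas \ref{lem:twist} and \ref{lem:ident}, relations \eqref{eq:relay} hold for $A(t)$ and $\gamma(t)$ at a.e.\ $t$. In particular, $1\le(\alpha\pm\beta)(A)\le7$. From \eqref{eq:Gdot} and \eqref{eq:short} we get $\dot w_\pm\ge\kappa(0)(1-7\sigma/4)>0$. Hence $p^*_\pm=w_\pm$ and $\gamma=\beta(G)$. Using \eqref{eq:Gdot} and \eqref{eq:short} again,
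\[
|\dot\gamma-\kappa(0)\beta(A)|<\frac{\sigma\kappa(0)}2\le\kappa(0)|\beta(A)|\quad\text{a.e.}
\]
So $\dot\gamma$ is nonzero and has the sign of $\beta(A)$ a.e. By \eqref{eq:relay}, $\gamma\dot\gamma\le0$ a.e. As $\gamma(0)=0$, this forces $\gamma\equiv0$, which contradicts $\dot\gamma\neq0$. \qed

\subsection{On the definition of the total dissipation}\label{sec:sup}

The same data prove the claim made in Section \ref{sec:diss}. Suppose that $(y,P,\nu)$ is a measure-valued solution in the sense of \cite[Definition 5.1]{SV}, with $P(0)=P_0$ and with the supremum taken over all partitions.

The trivial partition bounds the total dissipation from below by $\cD_0(P_0,P(t))$. We apply Jensen's inequality to the gradient term in the energy balance and argue as for \eqref{eq:init}. For a.e.\ $t$, this gives $P(t)=P_0$ and shows that the elastic marginal of $\nu_{x,t}$ is concentrated on $Z$. Hence $|\nabla y|\le20$, and the first estimate in \eqref{eq:clock} applies. So $w_++w_-=2\alpha(G)>0$ for small $t>0$.

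At such a time, test stability with $\hat P=P_{a,\gamma}$, where $a\pm\gamma=\max\{w_\pm(t),0\}$, and with $\hat y\in M(a,\gamma)$. The result is
\[
E_0\le E_0-\frac{|\Omega|}2\sum_\pm\max\{w_\pm(t),0\}^2,
\]
which is false.

\section{Proof of Theorem \ref{thm:nomoll}: nonexistence without mollification}\label{sec:nomoll}

Here, a small load destabilizes the initial state. The only state which it has enough energy to jump to is itself unstable.

\subsection{The data}

Let $\Omega=(0,1)^3$, $\Gamma_D=(0,1)^2\times\{0\}$, $q_e=q_p=8$, $q=q_r=4$, and $\mu=1$. The density
\[
W_e(F)=|F|^8-216\det F+135
\]
is frame indifferent and strictly polyconvex. Since $|F|^8\ge81|\det F|^{8/3}\ge216\det F-135$, it is nonnegative and vanishes exactly on $\SO$.

For $j=0,1,2$, let $Q_j=I+j\,e_1\otimes e_3$ and $v_j(x)=Q_jx$. The initial state is $(v_0,Q_0)=(\id,I)$. With $\zeta(P)=(P_{13}-1)^+$, set
\[
D(F,P_1,P_2)=|P_1-P_2|+3\big(1-|F^\top F-I|\big)^+|\zeta(P_1)-\zeta(P_2)| .
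\]
Conditions \eqref{eq:D1}--\eqref{eq:D3} hold. We define a smooth $W_p\ge0$ by gluing four functions with a partition of unity. They are $3$ near $Q_0$, $3-|P-I|+|P-Q_1|^2$ near $Q_1$, $0$ near $Q_2$, and $4+|P|^8$ elsewhere. If the neighborhoods are small, then
\begin{equation}\label{eq:wells}
W_p(P)+D(I,I,P)\ge3,\quad\text{with equality exactly at }Q_0\text{ and }Q_1 .
\end{equation}
The states $(v_j,Q_j)$ have stored energies $3$, $2$, and $0$. By \eqref{eq:wells}, the initial state is stable for $(0,I)$. Fix $\rho_0\in(0,1)$ such that $W_p(P)=3$ for $|P-I|<\rho_0$, and let $\mathcal U=\{P\in\cP:\|P-I\|_\infty<\rho_0\}$.

\begin{Lemma}[Accessible states]\label{lem:access}
If $\limsup_k\big(\cW(y_k,P_k)+\cD(I,I,P_k)\big)\le3$, then a subsequence converges strongly in $X\times C(\overline\Omega;\Rn)$ to $(v_0,Q_0)$ or to $(v_1,Q_1)$.
\end{Lemma}

\begin{proof}
Let $(y,P)$ be a limit given by Lemma \ref{lem:comp}. The convergence of $P_k$ is uniform, as $q_r>3$. By \eqref{eq:wells}, the stored energies converge, $P\equiv Q_j$ with $j\in\{0,1\}$, and $\nabla yQ_j^{-1}\in\SO$ a.e. A Sobolev map whose gradient lies in $\SO$ a.e.\ on a domain is a rigid motion \cite{Reshetnyak}. So the boundary condition gives $y=v_j$. Strong convergence follows from Lemma \ref{lem:comp}.
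\end{proof}

\subsection{The contradiction}

For $\lambda_0>0$, consider the loads with $l(0)=0$ and
\begin{equation}\label{eq:loads}
\lambda:=\|\dot l\|_{L^1(0,T;X^*)}<\lambda_0,\qquad\la l(T),v_1-\id\ra>\lambda/4 .
\end{equation}
They form an open set, which contains the body forces $b(x,t)=s\,t\,e_1$ for small $s>0$. We show that none of them admits a solution if $\lambda_0$ is small.

Otherwise, there is a sequence of such loads with $\lambda\to0$ and with solutions $(y,P)$. We omit its index, and the symbol $o(\cdot)$ refers to this sequence. The energy inequality gives
\begin{equation}\label{eq:en3}
\cW(y(t),P(t))+\Diss_{[0,t]}(\nabla y,P)\le3+2\lambda\sup_s\|y(s)-\id\|_X .
\end{equation}
By Lemma \ref{lem:comp}, the supremum is bounded along the sequence. The total dissipation dominates the variation of $P$ in $L^1$.

If $P(t)\in\mathcal U$, then $\cW(y(t),P(t))\ge3$. So \eqref{eq:en3} gives $\cW(y(t),P(t))\le3+c\lambda$ and $\|P(t)-I\|_1\le c\lambda$. Lemma \ref{lem:access} then implies
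\begin{equation}\label{eq:near}
\sup\big\{\|y(t)-\id\|_X+\|P(t)-I\|_\infty:\ P(t)\in\mathcal U\big\}=o(1).
\end{equation}

Suppose that $P$ leaves $\mathcal U$ for infinitely many indices, and let $t_*=\inf\{t:P(t)\notin\mathcal U\}$. If $P(t_*)\notin\mathcal U$, set $t=t_*$. Otherwise, choose $t>t_*$ with $P(t)\notin\mathcal U$ and $\|P(s)-P(t)\|_1\le\lambda$ for all $s\in(t_*,t]$. This is possible because $P$ has right limits in $L^1$.

In both cases, each partition of $[0,t]$ has consecutive nodes $s'<s$ with $P(s')\in\mathcal U$ and $\|P(s)-P(t)\|_1\le\lambda$. By \eqref{eq:near},
\[
\Diss_{[0,t]}(\nabla y,P)\ge\cD(I,I,P(t))-o(1).
\]
By \eqref{eq:en3} and Lemma \ref{lem:access}, a subsequence of $(y(t),P(t))$ converges strongly to $(v_1,Q_1)$. Testing the stability of these states with $(v_2,Q_2)$, we get in the limit
\[
2\le0+D(Q_1,Q_1,Q_2)=1,
\]
which is false.

Hence, for all large indices, $P$ stays in $\mathcal U$. Then \eqref{eq:en3} and \eqref{eq:near} give $\|P(T)-I\|_1=o(\lambda)$. We test stability at time $T$ with $(v_1,Q_1)$. As $\zeta(P(T))=\zeta(Q_1)=0$, we obtain
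\[
3+\la l(T),v_1-y(T)\ra\le2+\|P(T)-Q_1\|_1\le3+o(\lambda).
\]
By \eqref{eq:near}, this implies $\la l(T),v_1-\id\ra\le o(\lambda)$, which contradicts \eqref{eq:loads}. \qed

\appendix

\section{Young measures, Riemann sums, and selections}

\begin{Lemma}[Young measures, \cite{Balder}]\label{lem:young}
Let $B$ be a compact metric space and let $y_n:(0,T)\to B$ be measurable. There are a subsequence and a measurable family $(\pi_t)$ of probability measures on $B$ such that
\[
\int_0^T\varphi(t,y_n(t))\dd t\to\int_0^T\!\!\int_B\varphi(t,y)\dd\pi_t(y)\dd t
\]
for every Carath\'eodory function $\varphi$ with $\sup_y|\varphi(\cdot,y)|\in L^1(0,T)$. For a.e.\ $t$, every point of $\supp\pi_t$ is a cluster point of this subsequence at time $t$.
\end{Lemma}

The last assertion follows by taking $\varphi(t,y)=\inf_{n\ge m}{\rm dist}(y,y_n(t))$ for each $m$.

\begin{Lemma}[Riemann sums, {\cite[Lemma 4.12]{DFT}}]\label{lem:riemann}
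Let $u:[0,t]\to X$ be bounded and measurable. There are partitions $\{s_j^k\}_j$ of $[0,t]$, with mesh tending to zero, such that
\[
\sum_j\int_{s^k_{j-1}}^{s^k_j}\|u(s^k_j)-u(s)\|_X\dd s\to0\quad\text{as }k\to\infty .
\]
\end{Lemma}

\begin{Lemma}[Measurable selection, {\cite[Theorem III.22]{CV}}]\label{lem:sel}
Let $\mathcal J$ be an interval and $B$ a compact metric space. Let $\Lambda\subset\mathcal J\times B$ belong to the product of the Lebesgue and Borel $\sigma$-algebras, and let all its $t$-sections be nonempty. Then there is a measurable $y:\mathcal J\to B$ with $(t,y(t))\in\Lambda$ for all $t$.
\end{Lemma}

\end{document}
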